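\documentclass[a4paper, 12pt]{article}
\usepackage{latexsym,amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof. \ }}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\F}{{\mathbb F}_q}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\bf A Counting Proof of the Greene Type Identity for Codes with the Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiromoto's Greene type identity expresses the rank weight enumerator of a Delsarte rank-metric code through the rank generating function of its $(q,m)$-polymatroid. We prove it by counting one set in two ways, namely the pairs formed by a codeword and a linear map that kills its columns. The proof uses no M\"obius inversion, no $q$-binomial theorem and no Gaussian coefficients. As an application, we give a short derivation of the MacWilliams type identity in its $q$-product form.
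\end{abstract}

\section{Introduction}

Let $C$ be an $[n,k]$ code over the finite field $\F$, with coordinate set $S=\{1,\ldots,n\}$. For $X\subseteq S$, let $\rho(X)$ be the dimension of the projection of $C$ to the coordinates in $X$. The pair $M_C=(S,\rho)$ is a matroid, and its {\em rank generating function} is
$$
R(M_C;x,y):=\sum_{X\subseteq S}x^{\rho(S)-\rho(X)}y^{|X|-\rho(X)}.
$$
A theorem of Greene (\cite{greene76}) recovers the Hamming weight enumerator from it:
$$
W_C(x,y)=y^{n-k}(x-y)^{k}R\Bigl(M_C;\frac{qy}{x-y},\frac{x-y}{y}\Bigr).
$$
The MacWilliams identity then follows from matroid duality.

Codes whose words are matrices, weighted by rank, go back to Delsarte (\cite{delsarte78}), who also found their MacWilliams identities. Other forms of these identities are due to Gadouleau and Yan (\cite{GY08}) and to Ravagnani (\cite{ravagnani16}). For such codes, matroids are replaced by $q$-matroids (\cite{JP18}) and $q$-polymatroids (\cite{GJLR, shiromoto19}). Shiromoto (\cite[Theorem 14]{shiromoto19}) proved the analogue of Greene's theorem in this setting. Identities of the same kind for higher weight enumerators were later obtained by Gluesing-Luerssen and Jany (\cite{GLJ25}) and by Imamura, Kawabuchi and Shiromoto (\cite{IKS26}).

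The proof in \cite{shiromoto19} finds the number of codewords with a given column space by M\"obius inversion in the subspace lattice, and then collapses the resulting alternating sum by the $q$-binomial theorem. The same inversion underlies \cite{GLJ25}. A second route starts from the binomial moments of the rank distribution, which Ravagnani (\cite{ravagnani16}) computed by counting pairs of a codeword and a subspace. A $q$-binomial identity is then needed to pass from the moments to the enumerator (cf.\ the work of Blanco-Chac\'on, Byrne, Duursma and Sheekey \cite{BBDS18}).

We do not compute the coefficients of the enumerator or their binomial moments. At $(x,y)=(q^s,1)$, the two sides of Shiromoto's identity already count the same set, so there is nothing to invert or to sum. The devices behind this observation are not new. Goldman and Rota (\cite{GR69, GR70}) sorted the linear maps into a space of variable size by their kernels to prove
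$$
x^n=\sum_{D\leq \F^n}\ \prod_{i=0}^{\dim D-1}(x-q^i),
$$
and for the zero code our argument reduces to theirs. Counting pairs of a matrix and a vector in its kernel gives the formula of Linial and Weitz for the average size of a kernel (see \cite[Lemma 2.1]{rossmann1}), and Rossmann (\cite[Section 3]{rossmann2}) also treats powers of the kernel size. Our contribution is to notice that this count, sorted in the manner of Goldman and Rota, is the whole proof of the Greene type identity.

Section 2 gives the definitions and proves the Greene type identity. Section 3 deduces the MacWilliams type identity from it. No result from the papers above is assumed in either section.

\section{$(q,r)$-Polymatroids and the Greene Type Identity}

Fix positive integers $n$ and $m$, put $E:=\F^n$, and let $\Sigma(E)$ be the set of subspaces of $E$. Orthogonal complements for the standard inner product give a bijection $D\mapsto D^\perp$ of $\Sigma(E)$, with $\dim D^\perp=n-\dim D$.

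By a {\em Delsarte rank-metric code} we mean an $\F$-subspace $\cC$ of the matrix space $\Mat(n\times m,\F)$. The columns of a matrix $M$ are written $M_1,\ldots,M_m$, and $\col(M)$ is their span. Each $J\in\Sigma(E)$ determines the subcode
$$
\cC(J):=\{M\in\cC : \col(M)\subseteq J\}.
$$

\begin{defi}
{\rm (\cite{shiromoto19})
Let $\rho$ be an integer-valued function on $\Sigma(E)$. We call $P=(E,\rho)$ a {\em $(q,r)$-polymatroid} if, for all $A,B\in\Sigma(E)$,
\begin{enumerate}
\item[(R1)] $0\leq\rho(A)\leq r\dim A$;
\item[(R2)] $\rho(A)\leq\rho(B)$ whenever $A\subseteq B$;
\item[(R3)] $\rho(A+B)+\rho(A\cap B)\leq\rho(A)+\rho(B)$.
\end{enumerate}
Its {\em rank generating function} is
$$
R_P(X_1,X_2,X_3,X_4):=\sum_{D\in\Sigma(E)}X_1^{\rho(E)-\rho(D)}X_2^{r\dim D-\rho(D)}g^{\dim D}(X_3,X_4),
$$
where $g^d(X,Y):=\prod_{i=0}^{d-1}(X-q^iY)$ and $g^0:=1$.
}
\end{defi}

To a code $\cC$ we attach the pair $P_\cC:=(E,\rho)$ given by
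$$
\rho(J):=\dim\cC-\dim\cC(J^\perp).
$$
The next fact (\cite[Proposition 3]{shiromoto19}) only justifies the terminology. It is not used later.

\begin{prop}
$P_\cC$ is a $(q,m)$-polymatroid.
\end{prop}
\pf
Let $L(J)$ be the span of the linear forms $M\mapsto{\bm u}\cdot M_j$ on $\cC$, for ${\bm u}\in J$ and $1\leq j\leq m$. Their common kernel is $\cC(J^\perp)$, so $\rho(J)=\dim L(J)$. This gives (R2), and also (R1), since it suffices to take ${\bm u}$ in a basis of $J$. Finally, (R3) follows from $L(A+B)=L(A)+L(B)$ and $L(A\cap B)\subseteq L(A)\cap L(B)$.
\qed

\begin{defi}
{\rm
Let $A_i(\cC)$ be the number of codewords of rank $i$. The {\em rank weight enumerator} of $\cC$ is
$$
W^{\rm R}_\cC(x,y):=\sum_{i=0}^nA_i(\cC)x^{n-i}y^i=\sum_{M\in\cC}x^{n-\rank M}y^{\rank M}.
$$
}
\end{defi}

We come to the main theorem, which is \cite[Theorem 14]{shiromoto19}. In its statement, $y^{1/m}$ is an indeterminate whose $m$-th power is $y$.

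\begin{thm}
\label{thm:greene}
Every Delsarte rank-metric code $\cC$ in $\Mat(n\times m,\F)$ satisfies
$$
W^{\rm R}_\cC(x,y)=y^{n-\dim\cC/m}\,R_{P_\cC}\Bigl(qy^{1/m},\frac{1}{y^{1/m}},x,y\Bigr).
$$
\end{thm}
\pf
Since $\rho(E)=\dim\cC$ and $q^{\rho(E)-\rho(D)}=|\cC(D^\perp)|$, collecting the powers of $y$ in each term turns the right-hand side into
\begin{equation}
\label{eq:rhs}
\sum_{D\in\Sigma(E)}|\cC(D^\perp)|\,y^{n-\dim D}g^{\dim D}(x,y).
\end{equation}
Both (\ref{eq:rhs}) and $W^{\rm R}_\cC(x,y)$ are homogeneous polynomials of degree $n$. It therefore suffices to show that they agree at the infinitely many points $(q^s,1)$, where $s\geq n$ is an integer.

Count the pairs $(M,\varphi)$ in which $M\in\cC$, the map $\varphi:E\to\F^s$ is linear, and
$$
\col(M)\subseteq\ker\varphi.
$$

For a given $M$, the maps $\varphi$ correspond to the linear maps $E/\col(M)\to\F^s$, of which there are $(q^s)^{n-\rank M}$. So the number of pairs is $W^{\rm R}_\cC(q^s,1)$.

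For a given $\varphi$, with kernel $D^\perp$, there are $|\cC(D^\perp)|$ choices of $M$. The maps with this kernel correspond to the linear injections $E/D^\perp\to\F^s$. The quotient has dimension $d=\dim D$, and choosing independent images for a basis gives
$$
(q^s-1)(q^s-q)\cdots(q^s-q^{d-1})=g^{d}(q^s,1)
$$
injections. So the number of pairs is also the value of (\ref{eq:rhs}) at $(q^s,1)$.
\qed

\section{Application to the MacWilliams Type Identity}

We now deduce \cite[Theorem 20]{shiromoto19} from Theorem \ref{thm:greene}. As in \cite{shiromoto19}, we first apply the Greene type identity to the dual code and then rewrite the outcome with $q$-products. Leaving the products $g^j$ unexpanded shortens the second step.

The {\em dual code} $\cC^\perp$ is the orthogonal complement of $\cC$ for the form
$$
\langle M,N\rangle:=\Tr(MN^{\rm T})=\sum_{j=1}^mM_j\cdot N_j.
$$
Let $\gauss{t}{l}$ be the number of $l$-dimensional subspaces of $\F^t$, and for $j,l\geq0$ put
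$$
G_{j,l}:=g^j(x,y)\,(q^my)^l.
$$

\begin{prop}
\label{prop:dual}
For every Delsarte rank-metric code $\cC$ in $\Mat(n\times m,\F)$,
$$
W^{\rm R}_{\cC^\perp}(x,y)=\frac{1}{|\cC|}\sum_{i=0}^nA_i(\cC)\sum_{l=0}^{n-i}\gauss{n-i}{l}G_{n-l,l}.
$$
\end{prop}
\pf
For $J\in\Sigma(E)$, the matrices with all columns in $J$ form a space of dimension $m\dim J$. Pair $\cC$ with this space by $\langle\ ,\ \rangle$. The left kernel is $\cC(J^\perp)$ and the right kernel is $\cC^\perp(J)$. The two kernels of a bilinear form have equal codimension, which gives the known relation (cf.\ \cite{ravagnani16})
$$
|\cC^\perp(J)|=q^{m\dim J}\,|\cC(J^\perp)|/|\cC|.
$$
Apply Theorem \ref{thm:greene} to $\cC^\perp$, in the form (\ref{eq:rhs}) with $D=J^\perp$. We obtain
\begin{align*}
|\cC|\,W^{\rm R}_{\cC^\perp}(x,y)
&=\sum_{J\in\Sigma(E)}|\cC(J^\perp)|\,G_{n-\dim J,\,\dim J}\\
&=\sum_{M\in\cC}\ \sum_{J\subseteq\col(M)^\perp}G_{n-\dim J,\,\dim J}.
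\end{align*}
If $M$ has rank $i$, then $\col(M)^\perp$ has $\gauss{n-i}{l}$ subspaces $J$ of dimension $l$.
\qed

\begin{defi}
{\rm (\cite{GY08})
Consider homogeneous polynomials in $x,y$ whose coefficients are functions of an integer $m$. If $a(x,y;m)=\sum_u a_u(m)x^{r-u}y^u$ has degree $r$ and $b(x,y;m)$ has degree $s$, their {\em $q$-product} is
$$
a*b:=\sum_{u=0}^r q^{us}a_u(m)x^{r-u}y^u\,b(x,y;m-u).
$$
The {\em $q$-powers} of $a$ are $a^{[0]}:=1$ and $a^{[t+1]}:=a^{[t]}*a$.
}
\end{defi}

For factors of fixed degrees, the $q$-product is bilinear over constants that do not depend on $m$. Part (2) of the next lemma is an instance of the binomial formula for $q$-commuting variables (\cite{schutzenberger53}).

\begin{lem}
\label{lem:products}
For all nonnegative integers $i,j,k,l,t$,
\begin{enumerate}
\item[{\rm (1)}] $G_{i,k}*G_{j,l}=q^{jk}G_{i+j,k+l}$, and in particular $(x-y)^{[i]}=G_{i,0}$;
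\item[{\rm (2)}] $\displaystyle (x+(q^m-1)y)^{[t]}=\sum_{l=0}^t\gauss{t}{l}G_{t-l,l}$.
\end{enumerate}
\end{lem}
\pf
(1) The polynomial $G_{j,l}$ has degree $j+l$, and replacing $m$ by $m-u$ multiplies it by $q^{-ul}$. Hence $a*G_{j,l}=a(x,q^jy;m)\,G_{j,l}$ for every $a$. Take $a=G_{i,k}$ and use $g^i(x,q^jy)\,g^j(x,y)=g^{i+j}(x,y)$. The last assertion follows because $x-y=G_{1,0}$.

(2) We have $x+(q^m-1)y=G_{1,0}+G_{0,1}$, and (1) gives
$$
G_{t-l,l}*(G_{1,0}+G_{0,1})=q^lG_{t+1-l,l}+G_{t-l,l+1}.
$$
The formula is trivial for $t=0$, and follows by induction from Pascal's rule $\gauss{t+1}{l}=q^l\gauss{t}{l}+\gauss{t}{l-1}$.
\qed

The sum in the following theorem is the $q$-transform that is written $\overline{W^{\rm R}_\cC}(x+(q^m-1)y,\,x-y)$ in \cite{GY08, shiromoto19}.

\begin{thm}
For every Delsarte rank-metric code $\cC$ in $\Mat(n\times m,\F)$,
$$
W^{\rm R}_{\cC^\perp}(x,y)=\frac{1}{|\cC|}\sum_{i=0}^nA_i(\cC)\,(x-y)^{[i]}*(x+(q^m-1)y)^{[n-i]}.
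$$
\end{thm}
\pf
By Lemma \ref{lem:products}, the $q$-product in the $i$-th term equals
$$
G_{i,0}*\sum_{l=0}^{n-i}\gauss{n-i}{l}G_{n-i-l,l}=\sum_{l=0}^{n-i}\gauss{n-i}{l}G_{n-l,l},
$$
which is the inner sum in Proposition \ref{prop:dual}.
\qed

\end{document}
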